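# Portfolio construction using a classical sampler that provably matches noisy shallow variational circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampling-based variational quantum algorithms have produced near-optimal bond portfolios on about a hundred qubits, without any guarantee at larger sizes. We show that a classical sampler matches their measured portfolios at every size. The result covers all constant-depth circuits on a two-dimensional chip, at every positive constant rate of readout error. Given the circuits of a run with $N$ shots, our algorithm returns a portfolio whose tracking error is at most $1+\varepsilon$ times that of the best feasible shot. For fixed $\varepsilon$, it takes time polynomial in $N$ and in the input size, satisfies any fixed number of linear constraints exactly, and meets arbitrarily many further guardrails up to a root-mean-square overshoot $\varepsilon$. The same sampler reproduces the training signal at a cost per sample linear in the number of bonds. The results are asymptotic, and we report no experiments.

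## I. Introduction

A bond Exchange Traded Fund (ETF) is built by choosing holdings whose aggregate characteristics stay close to prescribed targets, subject to a budget and to compliance limits. With discrete holdings, this is a constrained binary least-squares problem. Agliardi et al. [1] approached it with the Conditional Value at Risk Variational Quantum Algorithm (CVaR-VQA) [2], followed by local search. They reached a relative error of 0.49% on 109 bonds with noisy hardware. They suggested that circuits which are hard to simulate may eventually outperform classical samplers, and they left scaling and classical-only training open. Follow-up work such as [3] refines the approach empirically.

In this paper, we address these questions for the sampling stage of the scheme, for all ansatze of [1] and all parameter values. Theorem 1 shows that the best of $N$ hardware shots can be matched classically, within a factor $1+\varepsilon$, in polynomial time. Theorem 2 shows that the CVaR values used in training can also be approximated classically. At fixed depth and noise, hardness of simulation therefore gives no superpolynomial advantage in reaching a given tracking error, up to the factor $1+\varepsilon$.

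These statements do not follow from known simulation methods. Sampling from constant-depth two-dimensional circuits is believed to be hard in the worst case [4], and there is evidence that this survives weak noise [5]. Existing samplers need an extra hypothesis, such as depth above a noise-dependent threshold [6], a peaked output [7], or an approximate Markov property [8]. The entropic limits on noisy optimization in [9] also require sufficient depth. Mean values of product observables can be estimated efficiently [10], but they do not supply a portfolio.

The closest work is that of Martinez, Fawzi and Stilck França [11], who generate classical samples by Gaussian rounding of two-qubit correlations. Their method allows any connectivity and bounds the expected value of an unconstrained objective. It recovers a fraction $0.878$ of the circuit's value for Max-Cut and $2/\pi$ for positive semidefinite quadratic maximization. These guarantees approach 1 only as noise accumulates. For circuits on a grid, we obtain loss $\varepsilon$ at every positive noise rate, for the best shot, and under constraints.

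Our sampler cuts the chip into strips. The random shift of the cuts is Baker's technique [12], and strips and patches are standard tools in circuit simulation [8], [10]. The contribution is the analysis. Cutting changes a constant fraction of the bits, whereas the best shot is an event of probability about $1/N$ that may depend on exact cancellations among all of them. We prove that such events survive with only a polynomial loss of probability.

## II. Problem formulation

As in [1], the variable $x_i\in\{0,1\}$ records whether bond $i$ is bought, for $i=1,\dots,n$. The tracking error is

$$f(x)=\|Wx-\tau\|^2, \tag{1}$$

where $W$ has one row for each class of bonds and each metric, and $\tau$ lists the targets. We assume nothing about the rank, sparsity or magnitude of $W$.

We split the constraints into two lists.

- The *hard* constraints are $\sigma_j(x)\ge0$ for $j=1,\dots,m$. Each slack $\sigma_j$ is affine with integer coefficients and is less than $2^B$ on $\{0,1\}^n$, where $B\ge1$.
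- The *soft* guardrails are $|v_k(x)|\le1$ for $k=1,\dots,m'$. The affine function $v_k$ is the deviation of a metric from its target, divided by its tolerance.

A portfolio is *feasible* if it satisfies both lists. It is *$\varepsilon$-feasible* if it satisfies the hard constraints and

$$\sum_{k}\max\{0,|v_k(x)|-1\}^2\le\varepsilon^2m'.$$

The two notions coincide when every constraint is declared hard.

Our main result holds more generally for any quadratic objective written on $\{0,1\}^n$ as

$$f(x)=f_0+\|Wx-\tau\|^2+u(x), \tag{2}$$

where $u$ is affine and nonnegative on feasible portfolios. Equation (1) is the case $f_0=0$, $u=0$. Expanding (1) around a minimizer of its continuous relaxation gives (2) with $f_0$ equal to the relaxation bound. For a nonconvex objective, any dual solution of the standard semidefinite relaxation gives (2). The algorithm does not need to know the decomposition.

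### A. Unconstrained formulation

For training, [1] adds the constraints to the cost without slack variables. With all constraints in the hard list and penalties $s_j\ge0$, this cost is

$$F(x)=\|Wx-\tau\|^2+\sum_{j=1}^m s_j\max\{0,-\sigma_j(x)\}. \tag{3}$$

## III. Methods

### A. Sampling-based CVaR-VQA

A *run* consists of $N$ shots in total. Each shot comes from a circuit whose parameters $\theta$ may depend on earlier outcomes. The optimizer tries to minimize

$$\mathrm{CVaR}_\alpha(F)=\frac1\alpha\int_0^\alpha q(t)\,dt,$$

where $q$ is the quantile function of the sampled cost.

### B. Ansatz

The $n$ qubits occupy distinct points of $\mathbb Z^2$ and start in a product state. The circuit has $d\ge1$ layers. Each layer consists of known channels on disjoint single qubits or nearest-neighbor pairs, so arbitrary local gate noise is allowed. Measurement gives a string $y$. The device reports a string $x$, obtained by flipping each bit of $y$ independently with probability $p\in(0,1/2]$. Unequal readout error rates in $[p,1/2]$ are covered by moving the excess into the last layer. We write $\nu$, or $\nu_\theta$, for the law of $x$.

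The heavy-hex lattice is a subgraph of the square grid. After merging gates, the bilinear and colored ansatze of [1] with $r$ repetitions have $d=2r$ and $d=3r$, respectively.

Sets of qubits at pairwise distance greater than $2d$ have disjoint backward light cones, so their outputs are mutually independent. We color each qubit by its coordinates modulo $2d+1$. This uses at most

$$\chi=(2d+1)^2$$

colors, and the output bits of any one color are mutually independent.

### C. Classical sampler

The sampler has an integer parameter $L\ge2$.

1. Choose $j$ uniformly from $\{0,\dots,L-1\}$. The *cut* $C$ consists of the qubits whose column index $t$ satisfies $\lfloor t/(2d)\rfloor\equiv j\pmod L$.
2. Sample the bits outside $C$ from their exact joint law under $\nu$.
3. Sample the bits in $C$ independently, each from its exact one-bit marginal.

We call the output $x'$. Each qubit belongs to $C$ with probability $1/L$.

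The complement of $C$ consists of vertical strips at distance greater than $2d$ from each other, which can be sampled separately. We sweep each strip row by row. For each row, we apply the channels in its backward light cone that have not yet been applied, measure the row, and discard the qubits that no later light cone meets. At most $(2d+1)\cdot2dL$ qubits are stored at once. Using density matrices, one sample costs

$$n\,2^{O(d^2L)} \tag{4}$$

arithmetic operations and biased coin tosses.

All proofs use the following coupling. Draw $x\sim\nu$, the cut $C$, and a string $\tilde x$ of independent bits with the marginals of $\nu$, all independently. Set $x'=x$ outside $C$ and $x'=\tilde x$ on $C$. We write $h=x'-x$.

The bilinear ansatze need no cut. They live on a chain, so the sweep samples them exactly in linear time, as with matrix product states [13]. For them, the entire workflow of [1], including local search, has an exact classical replica in this noise model. The cut is needed for two-dimensional ansatze such as the colored one.

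### D. Post-processing

We draw several samples for each parameter vector of the run and return the $\varepsilon$-feasible sample with the lowest value of $f$.

## IV. Analytical results

**Theorem 1.** *Let $f$ have the form (2), and let $\varepsilon,\beta\in(0,1)$. Put*

$$\Delta=\sqrt{m+8/\varepsilon^2},\qquad L=\left\lceil\frac{272\chi\Delta}{\sqrt p}\right\rceil^2,\qquad \kappa=\left(\frac{\beta}{8\chi N(B+1)^m}\right)^{800\chi/p}.$$

*Draw $\lceil\kappa^{-1}\ln(N/\beta)\rceil$ classical samples for each parameter vector of a run with $N$ shots. With probability at least $1-2\beta$ over the run and the samples, the following holds. If some shot is feasible, and $T$ is the lowest cost of a feasible shot, then the algorithm returns an $\varepsilon$-feasible portfolio of cost at most*

$$T+\varepsilon\,(T-f_0).$$

For fixed $d$, $p$ and $\beta$, equation (4) gives the running time

$$\mathrm{poly}(\text{input size})\cdot\left(N\,(B+1)^m\,2^{1/\varepsilon^2}\right)^{O(1)}.$$

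The exponent does not depend on $\varepsilon$, $m$ or $m'$. The time remains polynomial when $\varepsilon^{-2}$ and $m\log(B+1)$ grow as $O(\log(nN))$.

For the objective (1) with all constraints hard, a relative gap $\gamma$ on hardware becomes a gap of at most $\gamma+\varepsilon(1+\gamma)$. If the hardware finds a portfolio with zero tracking error, so does the algorithm.

For comparison with [11], take the weight left uncut in Max-Cut, $f(x)=\sum w_{ij}(x_i+x_j-1)^2$. Whenever the best measured cut contains at least half of the total weight, the algorithm recovers a fraction $1-\varepsilon$ of its value.

Subsections A to C prove Theorem 1, and Subsection D treats training. Throughout, $g$ is a standard Gaussian vector, $\mathrm{KL}$ is relative entropy with natural logarithms, and

$$D_I(\xi)=\sum_{i\in I}(1-\cos\xi_i).$$

We omit $I$ when the sum runs over all coordinates.

### A. Concentration and covering

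The first lemma is a standard Fourier bound in the style of Halász [14]. It is the only point at which noise is used.

**Lemma 1.** *For every real matrix $M$ with $n$ columns and every vector $c$,*

$$\mathbb E_{x\sim\nu}\,e^{-\|Mx-c\|^2/2}\le\mathbb E_g\,e^{-(p/2)D(M^Tg)}.$$

*Proof.* The left side equals $\mathbb E_g\mathbb E_x e^{\mathrm i\langle g,Mx-c\rangle}$. Given $y$, the bits of $x$ are independent, and

$$\left|\mathbb E[e^{\mathrm i\xi_ix_i}\mid y]\right|^2=1-2p(1-p)(1-\cos\xi_i)\le e^{-p(1-\cos\xi_i)}.$$

Take square roots, multiply over $i$ with $\xi=M^Tg$, and average. ∎

The next lemma converts such a Fourier bound into a small cover. It is a Euclidean relative of comparisons between concentration and the number, or entropy, of subset sums [15], [16]. As in [15], we add a random vector with a constrained sum and compare the result with a smoother distribution. The sequential coupling is due to Marton [17].

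**Lemma 2.** *Let $M$ have columns indexed by $I$, and write $|z|=\|Mz\|$. Suppose that $\mathbb E\,e^{-4D(M^Tg)}\ge e^{-K}$, with $K\ge1$. Let $\mu=\prod_i\mu_i$ be a product distribution on $\{0,1\}^I$ with all means in $(0,1/3]$. Then at most $e^{16K}$ balls of radius $8\sqrt K$, in the seminorm $|\cdot|$, cover a set of $\mu$-measure at least $1-e^{-K}$.*

*Proof.* **Two sets of small diameter.** Let $P(k)=2^{-|k|}/3$ on $\mathbb Z$. Its characteristic function is

$$\frac1{1+4(1-\cos t)}\ge e^{-4(1-\cos t)}.$$

Hence $X\sim P^I$ satisfies $\mathbb E\,e^{-|X|^2/2}\ge e^{-K}$. The set $\mathcal E=\{X\in\mathbb Z^I:|X|\le2\sqrt K\}$ therefore has

$$P^I(\mathcal E)\ge e^{-K}-e^{-2K}\ge e^{-2K}.$$

The difference of two independent bits with law $\mu_i$ has characteristic function at least $1-\frac49(1-\cos t)$, which is at least $e^{-4(1-\cos t)}$. The same argument thus applies to the difference of two samples of $\mu$. Fixing one of them gives a point $a^0$ such that

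$$\mathcal A=\{a:|a-a^0|\le2\sqrt K\}\quad\text{has}\quad\mu(\mathcal A)\ge e^{-2K}.$$

For $b\in\{0,1\}^I$, define

$$U_b=\{z\in\mathbb Z^I:|z-b+a^0|\le4\sqrt K\},\qquad\mathcal B=\{b:P^I(U_b)\le e^{-16K}\}.$$

We claim that $\mu(\mathcal B)\le e^{-K}$. Suppose otherwise.

**Coupling.** Order $I$. Let $\phi_i$ be the law of $a_i$ given $a_{<i}$ under $\mu(\cdot\mid\mathcal A)$. Let $\psi_i$ be the law of $b_i$ given $b_{<i}$ under $\mu(\cdot\mid\mathcal B)$. Draw $b\sim\mu(\cdot\mid\mathcal B)$. Then generate $a$ in order, setting $a_i=1-b_i$ with probability

$$\rho_i=\max\{0,\,1-\phi_i(b_i)/\psi_i(b_i)\},$$

and $a_i=b_i$ otherwise. Given $(a_{<i},b_{<i})$, the bit $b_i$ has law $\psi_i$, and this rule gives $a_i$ the law $\phi_i$. Thus $a\sim\mu(\cdot\mid\mathcal A)$. Moreover,

$$\mathbb E[\rho_i^2\mid a_{<i},b_{<i}]\le4\sum_{t\in\{0,1\}}\left(\sqrt{\psi_i(t)}-\sqrt{\phi_i(t)}\right)^2\le8\,\mathrm{KL}(\phi_i\|\mu_i)+8\,\mathrm{KL}(\psi_i\|\mu_i).$$

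The last step uses the triangle inequality for the Hellinger distance and the bound $\sum(\sqrt\phi-\sqrt\mu)^2\le\mathrm{KL}(\phi\|\mu)$. By the chain rule,

$$\sum_i\mathbb E\rho_i^2\le8\ln\frac1{\mu(\mathcal A)}+8\ln\frac1{\mu(\mathcal B)}<24K. \tag{5}$$

**One coordinate.** Let $\Gamma$ be the channel on $\mathbb Z$ that moves one step in a prescribed direction with probability $\rho$ and otherwise stays. The ratio of a shifted copy of $P$ to $P$ is $2$ on a set of mass $1/3$, and $1/2$ elsewhere. Hence $\sum_k(\Gamma P)(k)^2/P(k)=1+\rho^2/2$.

We use the variational inequality $\mathbb E_Q\varphi\le\mathrm{KL}(Q\|R)+\ln\mathbb E_Re^\varphi$, followed by data processing. For any law $P'$ on $\mathbb Z$, they give

$$\begin{aligned}\mathrm{KL}(\Gamma P'\|P)&=\mathrm{KL}(\Gamma P'\|\Gamma P)+\mathbb E_{\Gamma P'}\ln\frac{\Gamma P}{P}\\&\le2\,\mathrm{KL}(\Gamma P'\|\Gamma P)+\ln(1+\rho^2/2)\\&\le2\,\mathrm{KL}(P'\|P)+\rho^2/2.\end{aligned} \tag{6}$$

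**Conclusion.** Draw $X\sim P^I(\cdot\mid\mathcal E)$ independently of $(a,b)$, and put $z=X+b-a$. Then $z\in U_b$ always. Given $(X_{<i},a_{<i},b)$, the law of $z_i$ is $\Gamma P'$, where $P'$ is the law of $X_i$ given $X_{<i}$, and $\rho=\rho_i$.

These conditioning variables determine $z_{<i}$. The chain rule and convexity of relative entropy, together with (5) and (6), therefore give

$$\mathbb E_b\,\mathrm{KL}\big(\mathrm{law}(z\mid b)\,\|\,P^I\big)\le2\ln\frac1{P^I(\mathcal E)}+\frac12\sum_i\mathbb E\rho_i^2<16K.$$

However, any law supported on $U_b$ has relative entropy at least $\ln(1/P^I(U_b))$, which is at least $16K$ for $b\in\mathcal B$. This contradiction proves the claim.

Finally, choose a maximal set of points outside $\mathcal B$ at pairwise distances greater than $8\sqrt K$. Their sets $U_b$ are disjoint, so there are at most $e^{16K}$ such points. By maximality, the balls of radius $8\sqrt K$ around them cover the complement of $\mathcal B$. ∎

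### B. Rare events

The following proposition is the central step. If the device hits a set with probability $\delta$, then the classical sampler comes very close to that set with probability polynomial in $\delta$. Closeness can be measured in any Euclidean seminorm, and the sampler knows neither the set nor the seminorm.

**Proposition 3.** *Suppose that $\nu(S)\ge\delta>0$ and that $\|Mx-c\|\le1$ for all $x\in S$. Let $\eta\in(0,1]$, $\lambda=\lceil136\chi/(\eta\sqrt p)\rceil$ and $L\ge\lambda^2$. Then*

$$\Pr\big[x\in S\text{ and }\|Mh\|\le\eta\big]\ge\left(\frac{\delta}{8\chi}\right)^{800\chi/p}.$$

*Proof.* Put $\ell=\ln(8\chi/\delta)$, $K=16\ell/p$ and $\xi=\sqrt{2\ell}\,M^Tg$. Lemma 1, applied to $\sqrt{2\ell}\,M$ and $\sqrt{2\ell}\,c$, gives

$$\mathbb E\,e^{-(p/2)D(\xi)}\ge\delta e^{-\ell}\ge2e^{-2\ell}.$$

Jensen's inequality with exponent $8/p$ yields $\mathbb E\,e^{-4D(\xi)}\ge2e^{-K}$.

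**A sparse cut allows a finer scale.** Since $\lambda$ is an integer, $1-\cos\lambda t\le\lambda^2(1-\cos t)$. Hence

$$\mathbb E_CD_C(\lambda\xi)=D(\lambda\xi)/L\le D(\xi).$$

Let $Y(C)=\mathbb E_\xi\,e^{-4D_C(\lambda\xi)}$, a number in $[0,1]$. By Jensen's inequality, $\mathbb E_CY(C)\ge2e^{-K}$. So $Y(C)\ge e^{-K}$ with probability at least $e^{-K}$. Fix such a cut, and write $|z|=\lambda\sqrt{2\ell}\,\|Mz\|$.

**Cells for one color.** Let $I$ be the set of qubits of one color in $C$. We regard vectors indexed by $I$ as padded with zeros. Since $D_I\le D_C$, the columns of $\lambda\sqrt{2\ell}\,M$ indexed by $I$ satisfy the hypothesis of Lemma 2.

The bits of $x_I$ are independent. Assign each index of $I$ independently and uniformly to one of three groups. This writes $x_I$ as a sum of three vectors, each of which has a product law with means in $(0,1/3]$. Apply Lemma 2 to each of them. With probability at least $1-3e^{-K}$, the vector $x_I$ lies in one of at most $e^{48K}$ fixed balls of radius $24\sqrt K$.

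Partition the union of these balls into at most $e^{48K}$ cells, each of diameter at most $48\sqrt K$. Call a cell *heavy* if it contains $x_I$ with probability at least $e^{-49K}$. The other cells have total probability at most $e^{-K}$. Thus $x_I$ lies in a heavy cell except with probability $4e^{-K}$.

**All colors.** We have $4\chi e^{-K}\le4\chi e^{-\ell}=\delta/2$. With probability at least $\delta/2$, the string $x$ therefore belongs to $S$ and lies in a heavy cell for every color.

The vectors $\tilde x_I$ are independent across colors, and each has the law of $x_I$. Given such an $x$, they all fall in the same cells as $x$ with probability at least $e^{-49\chi K}$. In that case $|h|\le48\chi\sqrt K$, so

$$\|Mh\|\le\frac{48\chi\sqrt K}{\lambda\sqrt{2\ell}}=\frac{48\sqrt8\,\chi}{\lambda\sqrt p}\le\eta.$$

The total probability is at least $e^{-K}(\delta/2)e^{-49\chi K}\ge e^{-50\chi K}$, which is the stated bound. ∎

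This sampler does need some noise. Place $n/2$ noiseless Bell pairs on vertical edges, spread evenly over many columns, and let $f$ count the pairs that disagree. Every shot has cost zero, but $f(x')=0$ has probability $2^{-\Theta(n/L)}$.

### C. Best portfolio of a run

*Proof of Theorem 1.* Put $\delta=\beta/N$. For each $\theta$, let $T_\theta$ be the least value such that

$$\nu_\theta\{x\text{ feasible},\ f(x)\le T_\theta\}\ge\delta,$$

with $T_\theta=\infty$ if there is none. Conditionally on the past, a shot with parameters $\theta$ is feasible and cheaper than $T_\theta$ with probability less than $\delta$. With probability at least $1-\beta$, this happens for no shot. The circuit that produced the best feasible shot then has $T_\theta\le T$.

Fix any $\theta$ with $T_\theta<\infty$, and any $G>T_\theta-f_0\ge0$. For a feasible $x$, each integer $t_j=\lfloor\log_2(1+\sigma_j(x))\rfloor$ belongs to $\{0,\dots,B\}$. By pigeonhole, there is a set $S$ of feasible portfolios of cost at most $T_\theta$ that share the same values $t_1,\dots,t_m$ and have

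$$\nu_\theta(S)\ge\delta/(B+1)^m.$$

Define an affine map with four blocks, omitting any that is empty:

$$Mx-c=\frac1\Delta\left(\frac{2(Wx-\tau)}{\varepsilon\sqrt G},\ \ \frac{2u(x)}{\varepsilon G},\ \ \Big(\frac{2v_k(x)}{\varepsilon\sqrt{m'}}\Big)_{k},\ \ \Big(\frac{1+\sigma_j(x)}{2^{t_j}}-1\Big)_{j}\right).$$

On $S$ we have $u\ge0$ and $\|Wx-\tau\|^2+u\le G$. Before division by $\Delta$, the first two blocks therefore contribute at most $4/\varepsilon^2$ to the squared norm. The third contributes at most $4/\varepsilon^2$ and the fourth at most $m$. Hence $\|Mx-c\|\le1$ on $S$.

Apply Proposition 3 with $\eta=1/(2\Delta)$. With probability at least $\kappa$, we have $x\in S$ and

$$\|Wh\|\le\frac{\varepsilon\sqrt G}4,\qquad|u(x')-u(x)|\le\frac{\varepsilon G}4,$$

$$\sum_k\big(v_k(x')-v_k(x)\big)^2\le\frac{\varepsilon^2m'}{16},\qquad|\sigma_j(x')-\sigma_j(x)|\le2^{t_j-1}\ \text{ for all }j.$$

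The last bound gives $1+\sigma_j(x')\ge2^{t_j-1}>0$. Since slacks are integers, $\sigma_j(x')\ge0$. Together with the third bound, this shows that $x'$ is $\varepsilon$-feasible. The first two bounds give

$$f(x')\le f(x)+\frac{\varepsilon G}2+\frac{\varepsilon^2G}{16}+\frac{\varepsilon G}4\le T_\theta+\varepsilon G.$$

The law of $x'$ does not depend on $G$, so we may let $G$ decrease to $T_\theta-f_0$. Each sample is thus $\varepsilon$-feasible and has cost at most $T_\theta+\varepsilon(T_\theta-f_0)$ with probability at least $\kappa$.

All the samples for this $\theta$ fail with probability at most $\beta/N$. A union bound over the at most $N$ parameter vectors completes the proof. ∎

The theorem extends to any post-processing that changes at most $t$ bits of each shot. There are at most $(n+1)^t$ possible sets of changed bits, and flipping a fixed set gives another circuit in our model. The union bound over shots did not use independence. It therefore suffices to sample from these additional circuits and to replace $N$ by $N(n+1)^t$.

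### D. Training

Theorem 1 takes the circuit parameters as input. We now show that the same sampler approximates the signal used to find them. Here the constraints may have real coefficients, and the penalties may be arbitrarily large.

**Theorem 2.** *Let $F$ be the cost (3), let $\varepsilon,\beta\in(0,1)$, and let $L\ge288\chi(m+1)^3/(p\varepsilon^2\beta^3)$. With probability at least $1-\beta$,*

$$(1-\varepsilon)^2F(x)\le F(x')\le(1+\varepsilon)^2F(x). \tag{7}$$

*Consequently, for $\beta<\alpha<1-\beta$,*

$$(1-\varepsilon)^2\Big(1-\frac\beta\alpha\Big)\mathrm{CVaR}_{\alpha-\beta}(F(x))\le\mathrm{CVaR}_\alpha(F(x'))\le(1+\varepsilon)^2\Big(1+\frac\beta\alpha\Big)\mathrm{CVaR}_{\alpha+\beta}(F(x)).$$

*Proof.* Put $\beta'=\beta/(m+1)$ and $\Lambda=144/(p\beta'^2)$, so that $L\ge2\chi\Lambda/(\varepsilon^2\beta')$. We first show that, for every $M$ and $c$,

$$\Pr\big[\|Mh\|>\varepsilon\|Mx-c\|\big]\le\beta'. \tag{8}$$

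Let $w_i$ be the columns of $M$. If at most $\Lambda$ of them are nonzero, the cut meets one with probability at most $\Lambda/L\le\beta'$, and (8) follows. Otherwise, by continuity, there is $R>0$ with

$$\sum_i\min\{1,\|w_i\|^2/R^2\}=\Lambda.$$

**The residual is rarely small.** This step is a form of the Kolmogorov–Rogozin inequality [18]. Let $Z$ be a centered Gaussian with standard deviation $\omega>0$. Its density modulo $2\pi$ is at most $1/(\omega\sqrt{2\pi})+1/(2\pi)$. Since $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$, for every $s>0$ we have

$$\mathbb E\,e^{-s(1-\cos Z)}\le\frac{2.2}{\sqrt s\,\min\{1,\omega\}}.$$

Apply Lemma 1 to $M/R$ and $c/R$. Then apply Hölder's inequality over the nonzero columns, with weights $\min\{1,\|w_i\|^2/R^2\}/\Lambda$, which sum to 1. This gives

$$\Pr[\|Mx-c\|\le R]\le e^{1/2}\,\mathbb E\,e^{-(p/2)D(M^Tg/R)}\le\frac{2.2\,e^{1/2}}{\sqrt{p\Lambda/2}}\le\frac{\beta'}2.$$

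**The change is rarely large.** At most $\Lambda$ columns have norm at least $R$, and the cut meets one of them with probability at most $\Lambda/L$. Let $h^\circ$ be the restriction of $h$ to the other columns. Given $C$, the coordinates of $h^\circ$ of one color are independent and centered, with variance at most $1/2$. Cauchy–Schwarz over the colors gives $\mathbb E\|Mh^\circ\|^2\le\chi\Lambda R^2/(2L)$. By Markov's inequality,

$$\Pr[\|Mh\|>\varepsilon R]\le\frac\Lambda L+\frac{\chi\Lambda}{2\varepsilon^2L}\le\frac{\beta'}2.$$

This proves (8).

Apply (8) to $Wx-\tau$ and to each of the $m$ slacks. With probability at least $1-\beta$, all $m+1$ quantities change by at most a fraction $\varepsilon$ of their magnitude. In particular, no slack changes sign. This gives (7).

Finally, let $q$ and $q'$ be the quantile functions of $F(x)$ and $F(x')$. By (7),

$$q'(t)\le(1+\varepsilon)^2q(t+\beta),\qquad q'(t+\beta)\ge(1-\varepsilon)^2q(t).$$

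Integrating these inequalities and using $F\ge0$ gives the CVaR bounds. ∎

For fixed $d$, $p$, $m$, $\varepsilon$ and $\beta$, each sample takes time linear in $n$. Taking $\beta$ small compared with the inverse of the number of shots per iteration makes (7) hold for a whole batch with high probability. The empirical CVaR is then reproduced within the same factors. Any training guarantee that tolerates these errors carries over to classical training. We do not claim that the optimizer follows an identical trajectory.

## V. Conclusions

In this work, we gave a classical counterpart, valid at every problem size, of the sampling stage of the ETF workflow in [1]. It matches the best feasible shot within a factor $1+\varepsilon$ and approximates the CVaR training signal. It needs no lower bound on the depth and no noise threshold. Lowering the hardware error rate to a smaller positive constant changes the degree of the polynomial running time, but not the conclusion.

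The results have several limits. The constants are very large, so we do not obtain a practical solver or a numerical improvement on the 109-bond instance. Exact feasibility costs time exponential in the number of hard constraints. For two-dimensional ansatze, Theorem 1 covers raw shots and post-processing with a bounded number of flips, but not unrestricted local search.

These limits indicate where a superpolynomial advantage could still arise. The candidates are growing depth, nonlocal connectivity, vanishing noise, many hard constraints, vanishing $\varepsilon$, and optimizers or post-processing that use the measured strings in a stronger way. Whether the loss $\varepsilon$ can be removed in polynomial time remains open.
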